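\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Competing Species Dynamics: Aggressiveness versus System Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cellular automaton of Galam, Chopard, Masselot and Droz, a fitter
minority fights a majority on a square lattice. The curve separating the
victories of the two species has so far come from simulations. We derive it
rigorously in the limit of rare fights. For a fight probability $k$ and a
lattice of side $L$, the critical density lies below its mean-field value $b_c$
by $(1+o(1))\sqrt{3b_c(1-b_c)x/(\pi\log(1/x))}$, where $x=k\log(L\sqrt k)$.
This holds for every positive bias and for all sizes from $L=k^{-1/2-\epsilon}$
up to $L=e^{o(1/k)}$. Most of the variance of the decisive fluctuation comes
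from the fights, not from the initial arrangement.
\end{abstract}

\noindent
Statistical physics explains how local encounters add up to a collective
outcome, and it is now widely applied to the spread of opinions, standards and
species~\cite{review}. A recurring question is how small a better adapted
minority can be and still prevail.

For well mixed groups of four, Galam showed that awarding the ties to one party
lowers its threshold from $1/2$ to about $0.23$~\cite{galam}. Galam, Chopard,
Masselot and Droz placed these groups on a lattice, where fights occur with
probability $k$~\cite{gcmd}. Their simulations gave a threshold $b_{death}$
that falls as $k$ grows, and they fitted it by
\begin{equation}\label{fit}
(k+1)^7(b_{death}-0.077)=0.153 .
\end{equation}
Chopard, Droz and Galam later found that the curve also moves with the size $L$
of the system, and traced this to rare clusters in the initial
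state~\cite{cdg,gcd}. To our knowledge, the joint dependence on $k$ and $L$ has
not been derived.

The closest rigorous work concerns spin systems with fast stirring. They obey
reaction-diffusion equations~\cite{dfl}, whose fronts decide which phase
invades~\cite{dn}. De Masi, Pellegrinotti, Presutti and Vares~\cite{dppv}, and
Giacomin~\cite{giacomin}, showed that such a system leaves an unstable density
through the growth of a Gaussian field, and described the typical patterns that
result. Moderate deviations over bounded times have been obtained for a related
model by Zhao~\cite{zhao}.

We take the picture of a growing Gaussian field from~\cite{dppv,giacomin}. Here,
however, the winner is decided by the most extreme fluctuation on the whole
lattice. We control that fluctuation up to the escape time, and obtain the
separation curve for small $k$ with its exact constant.

The model lives on an $L\times L$ torus, with $L$ even. Every site holds four
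individuals, each of species $A$ or $B$. At time $0$ they are independently $B$
with probability $b_0$. A time step has two parts, carried out independently at
all sites:
\begin{itemize}
\item With probability $k$ there is a fight, and all four individuals take the
type of the local majority. A tie goes to $B$ with probability $(1+\beta)/2$,
and otherwise to $A$.
\item The four individuals are shuffled by a uniform random permutation and sent
to the four neighboring sites, one to each.
\end{itemize}
A species wins if the other one disappears. The rules are monotone, so the
chance that $B$ wins increases with $b_0$. We call $b_{death}$ the density at
which it equals $1/2$.

The bias $\beta\in(0,1]$ is fixed throughout. If the four fighters are
independently $B$ with probability $u$, a fight changes the fraction of $B$'s on
average by
\[
f(u)=u(1-u)\,[\,2u-1+3\beta u(1-u)\,].
\]
The mean-field threshold $b_c$ is the only zero of $f$ in $(0,1)$. For $\beta=1$
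it is $(5-\sqrt{13})/6\approx0.232$. Put $q=b_c(1-b_c)$. From
$3\beta q=1-2b_c$ one finds
\[
\lambda:=f'(b_c)=1-2q .
\]
Note also that $\int_0^1f=\beta/10>0$.

\begin{theorem}
Fix $\epsilon>0$ and $\theta>0$. Let $k\to0$ with $L\ge k^{-1/2-\epsilon}$ and
$k\log L\to0$. Put
\[
x=k\log(L\sqrt k),\qquad
\delta=\sqrt{\frac{3q}{\pi}\,\frac{x}{\log(1/x)}},\qquad b_0=b_c-\theta\delta .
\]
With probability tending to one, $B$ wins if $\theta<1$ and $A$ wins if
$\theta>1$. Consequently $b_{death}=b_c-(1+o(1))\,\delta$.
\end{theorem}

In outline, a deviation from $b_c$ grows by a factor $\rho=1+\lambda k$ per
step while diffusion smooths it. When it becomes visible, its sign is set by a
competition between the deficit $\theta\delta$ and a nearly Gaussian field that
collects the noise. The lattice holds roughly $L^2k$ independent values of this
field, and $\delta$ is the largest of them. Wherever the field beats the
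deficit, $B$ starts an invasion. We now prove these statements.

\medskip
Put $\Lambda=\log(L\sqrt k)$, so that $x=k\Lambda$. The lower bound on $L$ gives
$\log(1/k)\le\Lambda/\epsilon$, so fixed powers of $L$ and $1/k$ are
$e^{O(\Lambda)}$. An estimate holds \emph{with overwhelming probability}
(w.o.p.) if, for every fixed $K$, it eventually fails with probability at most
$e^{-K\Lambda}$. Constants may depend on $K,\beta,\epsilon,\theta$. By a union
bound, such estimates hold at once for all sites and all times up to $T$, an
even integer close to $L^2/k$. We write $\|\cdot\|$ for the maximum over sites,
and $\F_t$ for the history before step $t$.

Let $P$ be the average over the four neighbors, and $p_t$ the kernel of $P^t$.
We need only $t=O(k^{-1}\log(1/k))$, which is $o(L^2)$. In this range, standard
random walk estimates~\cite{ll} give $\|p_t\|_2^2\sim1/(\pi t)$ as $t\to\infty$
and, for vectors $z$ with even coordinate sum,
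\begin{equation}\label{kernel}
\|p_t\|\le\frac C{t+1},\quad
\|p_t(\cdot+z)-p_t\|_1\le\frac{C|z|}{\sqrt{t+1}},\quad
\|p_t(\cdot+z)-p_t\|_2\le\frac{C|z|}{t+1}.
\end{equation}

Let $\xi_t(z)$ be the fraction of $B$'s at $z$ before step $t$. For a function
$\psi$ of this fraction, $\hat\psi(u)$ is its mean when the four individuals are
independently $B$ with probability $u$. Let $g(\xi)$ and $v(\xi)$ be the first
two moments of the change caused by a fight. They vanish at $0$ and $1$. At
$\xi=\frac14,\frac12,\frac34$ they are $g=-\frac14,\frac\beta2,\frac14$ and
$v=\frac1{16},\frac14,\frac1{16}$. Hence $\hat g=f$ and $\hat v(b_c)=q/4+q^2$.
One step reads
\begin{equation}\label{step}
\xi_{t+1}=P\big(\xi_t+kg(\xi_t)+r_t\big)+\zeta_t ,
\end{equation}
where $r_t$ is the noise of the fights and $\zeta_t$ that of the shuffles.

Given $\F_t$, the $r_t(z)$ are independent, centered, bounded by $1$, and of
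variance at most $k$. Given also the fights, $\langle a,\zeta_t\rangle$ is a sum
of independent centered terms, one for each site $z$. Each is bounded by the
oscillation $\nabla a(z)$ of $a$ over the neighbors of $z$. For deterministic
weights, the inequalities of Azuma--Hoeffding and Freedman~\cite{freedman}
therefore give, w.o.p.,
\begin{equation}\label{mart}
\begin{aligned}
|\langle a,\xi_0-b_0\rangle|&\le C\sqrt\Lambda\,\|a\|_2,\\
\Big|\sum_s\langle a_s,r_s\rangle\Big|
 &\le C\Big(k\Lambda\sum_s\|a_s\|_2^2\Big)^{1/2}+C\Lambda\max_s\|a_s\|,\\
\Big|\sum_s\langle a_s,\zeta_s\rangle\Big|
 &\le C\Big(\Lambda\sum_s\|\nabla a_s\|_2^2\Big)^{1/2}.
\end{aligned}
\end{equation}

We use two intermediate times, even integers $m\sim x^{0.6}/k$ and
$M\sim x^{0.4}/k$. They satisfy
\[
km\sim\frac\Lambda M\sim x^{0.6},\quad kM\sim\frac\Lambda m\sim x^{0.4},\quad
\frac{\log M}M=O(x^{0.6}),\quad\frac{\log m}{\sqrt m}=O(x^{0.18}).
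\]
It is convenient to run the automaton without fights for $M$ steps before time
$0$, which preserves the initial law. The smoothed density and its largest
deviation are
\[
u_t=P^M\xi_t,\qquad W_t=\|u_t-b_c\| .
\]
Iterating (\ref{step}) and using (\ref{kernel}) and (\ref{mart}), we get w.o.p.,
for $j\in\{m,M\}$ and $i=O(1/k)$,
\begin{equation}\label{smooth}
P^j\xi_{t+i}=P^{j+i}\xi_t+k\sum_{s=0}^{i-1}P^{j+i-s}g(\xi_{t+s})
+O\big(\sqrt{\Lambda/j}\big).
\end{equation}
Terms of the sum are omitted at times without fights.

The first task is to measure how well motion alone mixes the individuals. Part
(b) below adapts the classical comparison between stirring and independent
walkers~\cite{liggett}.

\begin{lemma}\label{mix}
Let $\psi$ be a function of the site fraction, and let $2\le j\le M$. Let
$\xi^\circ$ be obtained from a deterministic $\xi$ by $j$ steps without fights.
Put $H_j[\xi]=\E\psi(\xi^\circ)$ and $D_j[\xi]=H_j[\xi]-\hat\psi(P^j\xi)$.
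\begin{itemize}
\item[(a)] For weights $a\ge0$ and real $\alpha$,
\[
\E\exp\big(\alpha\langle a,\psi(\xi^\circ)-H_j[\xi]\rangle\big)
\le\exp\big(C\alpha^2\|a\|_2^2\big).
\]
\item[(b)] We have $\|D_j[\xi]\|\le C\log j/j$ and, for any other configuration
$\tilde\xi$,
\[
\big\|P^M(D_j[\xi]-D_j[\tilde\xi])\big\|
\le C\frac{\log j}{\sqrt j}\,\big\|P^M|\xi-\tilde\xi|\big\| .
\]
\item[(c)] If $\xi^\bullet$ is obtained with the same shuffles but with fights
allowed, then w.o.p.\ $\|P^M|\xi^\bullet-\xi^\circ|\|\le C(kj+\Lambda/M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Describe a configuration by the types in its $4L^2$ slots, four per site.
Borcea, Br\"and\'en and Liggett~\cite{bbl} introduced the class of strongly
Rayleigh laws. It contains the deterministic laws, and is closed under limits
and under exchanging two slots with a given probability. Its members are
negatively associated: increasing functions of disjoint sets of slots are
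nonpositively correlated.

A uniform shuffle is a limit of repeated random exchanges, and a move only
relabels slots. So the types after $j$ steps are negatively associated. For
monotone $\psi$, the exponential moment is then at most the product of its
one-site factors, and Hoeffding's lemma applies. A general $\psi$ is a
difference of two increasing functions, and we use the Cauchy--Schwarz
inequality.

(b) By linearity, let $\psi$ be the probability that $n\le4$ distinct random
individuals of a site are all $B$. Then $\hat\psi(u)=u^n$. Trace these
individuals backward. They form $n$ walkers, independent except that walkers on
a common site jump to distinct neighbors. Call their transition operator $Q$.

The separation of two given walkers moves with kernel $P^2$, except at the
origin, where the kernel is $\frac43P^2-\frac13I$. On a function that is maximal
at the origin, such as $p_{2i}$, this operator gives at most what $P^2$ gives.
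By induction, the two walkers coincide after $i$ steps with probability at most
$p_{2i}(0)\le C/(i+1)$.

Let $\Theta(y_1,\dots,y_n)$ be the probability that distinct random individuals
at these sites are all $B$ in $\xi$. Put $F_l=\prod_iP^l\xi(y_i)$,
$G_0=\Theta-F_0$, and $G_l=QF_{l-1}-F_l$ for $l\ge1$. Telescoping gives
\[
D_j[\xi](y)=\sum_{l=0}^j(Q^{j-l}G_l)(y,\dots,y),
\]
and $G_l$ vanishes unless two walkers coincide.

For $l\ge1$, write the value of $P^{l-1}\xi$ at the neighbor chosen by walker
$i$ as $P^l\xi(y_i)+\omega_i$. Each $\omega_i$ is centered, and is $O(l^{-1/2})$
by (\ref{kernel}). In the expansion of $G_l$, only products containing at least
two $\omega$'s survive. Thus $|G_l|\le C/(l+1)$. Replacing $\xi$ by $\tilde\xi$
in one factor at a time leaves at least one other $\omega$ in each product, so
\[
|G_l[\xi]-G_l[\tilde\xi]|\le\frac C{\sqrt{l+1}}\sum_iP^l|\xi-\tilde\xi|(y_i).
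\]
Both bounds are clear for $l=0$. The law of the walkers' displacements does not
depend on $y$, so $P^M$ commutes with the average over them. The two claims now
follow by summing $(l+1)^{-1}$ and $(l+1)^{-1/2}$, respectively, against
$(j-l+1)^{-1}$.

(c) Mark every individual that takes part in a fight. Then
$|\xi^\bullet-\xi^\circ|$ is at most the marked fraction $\mu$. Fix $y$, and put
$\phi=p_M(y-\cdot)/\|p_M\|$ and $\Phi_i=P^ie^\phi\in[1,e]$. Suppose that $n$
marked individuals leave $z$. By Maclaurin's inequality, the mean product of
$\Phi_{i-1}$ over their destinations is at most $\Phi_i(z)^n$. A fight at $z$
multiplies this bound by at most $\Phi_i(z)^4$. Backward induction gives
\[
\E e^{4\langle\phi,\mu\rangle}\le
\prod_{i=1}^j\prod_z\big[1+k(\Phi_i(z)^4-1)\big]\le e^{Ckj\|\phi\|_1}.
\]
Markov's inequality and $\|p_M\|\le C/M$ finish the proof.
\end{proof}

We can now linearize about $b_c$. Put $h(\xi)=g(\xi)-\lambda(\xi-b_c)$, so that
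$\hat h$ has a double zero at $b_c$. By (\ref{step}),
\begin{equation}\label{duhamel}
u_t-b_c=\rho^t(X_t-\theta\delta)+S_t+N_t,
\end{equation}
where, with sums over $0\le s<t$,
\begin{gather*}
X_t=P^{M+t}(\xi_0-b_0)+\sum_s\rho^{-1-s}P^{M+t-s}r_s,\\
S_t=\sum_s\rho^{t-1-s}P^{M+t-1-s}\zeta_s,\qquad
N_t=k\sum_s\rho^{t-1-s}P^{M+t-s}h(\xi_s).
\end{gather*}
Let $\eta>0$ be a small constant, and let $t_1$ be the first time at which
$\rho^t\delta\ge\eta$. Whatever $\eta$ is,
\begin{equation}\label{t1}
t_1\sim\frac{\log(1/x)}{2\lambda k},\qquad\rho^{t_1}=x^{-1/2+o(1)},\qquad
\delta^2\sim\frac{3q\Lambda}{2\pi\lambda t_1}.
\end{equation}

The next lemma is a quantitative form of local equilibrium, of the kind known as
a Boltzmann--Gibbs principle. Its second part must have an error smaller than
$\delta=x^{1/2+o(1)}$. This is why two intermediate times are needed.

\begin{lemma}\label{local}
The following hold w.o.p.
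\begin{itemize}
\item[(a)] For fixed $\psi$ and $0\le s\le T$,
$\|P^M\psi(\xi_s)-P^M\hat\psi(u_{s-M})\|\le Cx^{0.3}$.
\item[(b)] For $0\le t\le t_1$,
$\|N_t\|\le C\rho^t\big(x^{0.58}+k\sum_{0\le s<t}\rho^{-s}W_{s-M}^2\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppress the fights from time $s-M$ on. After smoothing by $P^M$, parts (c),
(a) and (b) of Lemma~\ref{mix} give errors $O(x^{0.4})$, $O(\sqrt{\Lambda/M})$
and $O(\log M/M)$.

(b) Take $\psi=h$ and fix $s$. Let $\xi'$ and $\xi''$ be the processes with
fights suppressed from the times $s-m$ and $s-M$ on, respectively. Write
\[
h(\xi_s)=\{h(\xi_s)-h(\xi'_s)\}+\{H_m[\xi_{s-m}]-H_m[\xi''_{s-m}]\}
+H_M[\xi_{s-M}]+Y_s+Y'_s,
\]
where
\[
Y_s=h(\xi'_s)-H_m[\xi_{s-m}],\qquad Y'_s=H_m[\xi''_{s-m}]-H_M[\xi_{s-M}].
\]
After smoothing by $P^M$, the first bracket is $O(x^{0.6})$ by
Lemma~\ref{mix}(c). The term $H_M$ is $O(W_{s-M}^2+x^{0.6})$ by
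Lemma~\ref{mix}(b).

For the second bracket, Lemma~\ref{mix}(c) gives
$\|P^M|\xi_{s-m}-\xi''_{s-m}|\|\le Cx^{0.4}$. By (\ref{smooth}), both
$P^m\xi_{s-m}$ and $P^m\xi''_{s-m}$ lie within $W_{s-M}+Cx^{0.2}$ of $b_c$.
Moreover,
\[
|\hat h(u)-\hat h(u')|\le C(|u-b_c|+|u'-b_c|)\,|u-u'|.
\]
With Lemma~\ref{mix}(b), the smoothed bracket is therefore at most
\[
Cx^{0.4}(W_{s-M}+x^{0.18})\le C(W_{s-M}^2+x^{0.58}).
\]
Since $k\sum_s\rho^{-s}\le C$, these three terms contribute to $N_t$ no more
than is claimed.

Conditionally on $\F_{s-M}$, both $Y_s$ and $Y'_s$ satisfy the bound of
Lemma~\ref{mix}(a). For $Y_s$, condition first on $\F_{s-m}$. For $Y'_s$, use
Jensen's inequality, since $Y'_s=\E[h(\xi''_s)-H_M[\xi_{s-M}]\mid\F_{s-m}]$.
Both are $\F_s$-measurable. Split the times into $M$ residue classes, iterate
the bound in each class, and apply H\"older's inequality. This gives
\[
\E\exp\Big(\alpha\sum_s\langle a_s,Y_s\rangle\Big)
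\le\exp\Big(CM\alpha^2\sum_s\|a_s\|_2^2\Big),
\]
and likewise for $Y'$. The weights in $N_t(y)$ are
$a_s=k\rho^{t-1-s}p_{M+t-s}(y-\cdot)$, and
$\sum_s\|a_s\|_2^2\le Ck^2\rho^{2t}\log(1/x)$. So w.o.p.\ these two terms
contribute at most
\[
C\rho^t\sqrt{k^2M\Lambda\log(1/x)}\le C\rho^tx^{0.7}\sqrt{\log(1/x)} .
\qedhere
\]
\end{proof}

It follows that the evolution stays linear until time $t_1$.

\begin{lemma}\label{linear}
W.o.p., $W_t\le x^{0.2}$ for $-M\le t\le t_1/2$. There is a constant $C_1$,
independent of $\eta$, such that for small $\eta$, with probability tending to
one,
\[
\|u_{t_1}-b_c-\rho^{t_1}(X_{t_1}-\theta\delta)\|\le C_1\eta^2+o(1).
\]
\end{lemma}

\begin{proof}
For $t\le0$, Hoeffding's inequality gives $W_t\le Cx^{0.3}$. For $t>0$, noise of
age $i=t-s$ enters $\rho^tX_t+S_t$ with weight $\rho^{i-1}p_{M+i}$ or
$\rho^{i-1}p_{M+i-1}$. For $n\le t_1$ we have
\begin{gather*}
k\sum_{i\le n}\frac{\rho^{2i}}{M+i}\le Ck\rho^{2n}\log\frac1x,\qquad
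\max_{i\le n}\frac{\rho^i}{M+i}\le C\Big(\frac1M+k\rho^n\Big),\\
\frac{\rho^{2n}}{M+n}+\sum_{i\le n}\frac{\rho^{2i}}{(M+i)^2}
\le C\Big(\frac1M+k\rho^{2n}\Big).
\end{gather*}
The last two follow by treating indices below and above $1/k$ separately. By
(\ref{mart}), the noise of age at most $n$ contributes w.o.p.\ at most
$C(x^{0.3}+x^{0.49}\rho^n)$. The same bound, with $n=t$, holds for the initial
term.

Suppose now that $t\ge t_1/2$. Then $\delta\rho^t\ge x^{1/4+o(1)}$, and the ages
$i\le t/2$ contribute $o(\delta\rho^t)$. For the older noise and the initial
term, $M+i\ge t_1/4$. By (\ref{mart}) and (\ref{t1}), their contribution to
$X_t$ is $O(\sqrt{\Lambda/t_1})=O(\delta)$. Their contribution to $S_t$ is
$O(\rho^t\sqrt{\Lambda/(kt_1^2)})=o(\delta\rho^t)$, because $kt_1\to\infty$.

Thus $\|u_t-b_c-N_t\|\le\kappa_t$, where
\[
\kappa_t=x^{0.29}+x^{0.48}\rho^t\quad(t\le t_1/2),\qquad
\kappa_t=C_0\delta\rho^t\quad(t>t_1/2).
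\]
We show by induction that $W_t\le2\kappa_t$. If this holds before time $t$,
Lemma~\ref{local}(b) and $x^{0.96}\rho^{t_1/2}\le x^{0.58}$ give
\[
\|N_t\|\le Cx^{0.58}\rho^t+C_1(\delta\rho^t)^2\,\mathbf 1_{t>t_1/2}.
\]
For $t\le t_1/2$ this is eventually below $\kappa_t$, whatever $K$ is. As
$2\kappa_t\le x^{0.2}$ there, the first claim follows.

For later times, fix $K=1$. By (\ref{t1}), $C_0$ and $C_1$ do not depend on
$\eta$. Since $x^{0.58}=o(\delta)$ and $\delta\rho^t\le2\eta$, we again have
$\|N_t\|\le\kappa_t$ if $\eta$ is small. At $t=t_1$ we obtain
$\|N_{t_1}\|\le C_1\eta^2+o(1)$ and $\|S_{t_1}\|=o(1)$. Now use
(\ref{duhamel}).
\end{proof}

The outcome therefore depends on the highest values of $X_{t_1}$. Because $L$ is
even, the two checkerboard sublattices exchange their populations at every step
and never interact. Species $B$ needs a nucleus on each of them.

\begin{lemma}\label{max}
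Fix $R>0$ and $\tau\in(0,1)$. With probability tending to one,
$X_{t_1}\le(1+\tau)\delta$ everywhere, and each sublattice has a ball of radius
$R/\sqrt k$ on whose sites $X_{t_1}\ge(1-\tau)\delta$.
\end{lemma}

\begin{proof}
We saw that the terms of $X_{t_1}$ with $s>t_1/2$ add up to $o(\delta)$ w.o.p.
Drop them and call the rest $X$. At a site $y$, the initial state has weight
$p_{M+t_1}(y-\cdot)$, and $r_s$ has weight
$a_s=\rho^{-1-s}p_{M+t_1-s}(y-\cdot)$. All weights are $O(1/t_1)$. Since
$kt_1\to\infty$,
\[
\|p_{M+t_1}\|_2^2\sim\frac1{\pi t_1},\qquad
k\sum_s\|a_s\|_2^2\sim\frac1{2\lambda\pi t_1}.
\]
Using $\lambda=1-2q$ and (\ref{t1}), define
\begin{equation}\label{variance}
V=\frac1{\pi t_1}\Big(\frac q4+\frac{\hat v(b_c)}{2\lambda}\Big)
=\frac{3q}{8\pi\lambda t_1}\sim\frac{\delta^2}{4\Lambda}.
\end{equation}

We first find the tail of $X(y)$. Fix a real $\gamma$ and put
$\alpha=\gamma\Lambda/\delta$. Then $\alpha$ times any weight is $O(\delta)$.
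Let $\Psi$ be the sum of the conditional logarithmic moment generating functions
of the terms of $\alpha X(y)$, so that $\E e^{\alpha X(y)-\Psi}=1$. Taylor's
formula gives, with deterministic bounds on the errors,
\[
\Psi=\frac{\alpha^2}2\Big[\Big(\frac q4+o(1)\Big)\|p_{M+t_1}\|_2^2
+k\sum_s\big\langle a_s^2,\,v(\xi_s)+o(1)\big\rangle\Big].
\]
In particular $0\le\Psi\le C\Lambda$ always.

By (\ref{kernel}) and the Cauchy--Schwarz inequality,
$\|P^Ma_s^2-a_s^2\|_1\le C\sqrt{M/t_1}\,\|a_s\|_2^2$. So $v(\xi_s)$ may be
replaced by $P^Mv(\xi_s)$. By Lemmas~\ref{local}(a) and~\ref{linear}, the latter
is $\hat v(b_c)+o(1)$ w.o.p. Hence, w.o.p.,
\[
\Psi=(1+o(1))\,\alpha^2V/2=(\gamma^2/8+o(1))\Lambda .
\]
The exceptional event contributes at most
$(e^{-K\Lambda}\E e^{2\alpha X(y)})^{1/2}\le e^{(C-K/2)\Lambda}$ to both
$\E e^{\alpha X(y)}$ and $\E e^{\alpha X(y)-\Psi}$. Here $C$ does not depend on
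$K$, and $K$ is arbitrary. Thus
$\Lambda^{-1}\log\E e^{\alpha X(y)}\to\gamma^2/8$ for every $\gamma$. The
G\"artner--Ellis theorem~\cite{dz} turns this limit into its Legendre transform:
\begin{equation}\label{tail}
\Pr(X(y)>c\delta)=e^{-(2c^2+o(1))\Lambda}\qquad(c>0).
\end{equation}

Next, let $y,y'$ lie on the same sublattice, within $O(1/\sqrt k)$ of each
other. By (\ref{kernel}), taking the difference of their weights reduces the
$\ell^2$ norms by a factor $O(1/\sqrt{kt_1})\to0$. So (\ref{mart}) gives
$X(y)-X(y')=o(\delta)$ w.o.p., for all such pairs. A grid of
$O(L^2k)=O(e^{2\Lambda})$ sites therefore controls $X$ everywhere, and
(\ref{tail}) yields the upper bound. For the lower bound, it is enough to find
one site on each sublattice with $X>(1-\tau/2)\delta$.

To obtain independent trials, put $\ell=\Lambda^2/\sqrt k$. Given $y$, run a
second automaton with the same randomness, but reset to $A$ at every step all
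individuals outside the box of radius $2\ell$ around $y$. Define $X'(y)$ from
this automaton, keeping only the sites in the box of radius $\ell$.

Inside the larger box, the expected fraction $d_t$ of individuals that differ in
the two automata obeys $d_0=0$ and $d_{t+1}\le(1+3k)Pd_t$. Indeed, a fight at
most quadruples their number. The exit estimate for simple random walk then
gives, in the smaller box and for $t\le t_1$,
\[
d_t\le C(1+3k)^{t_1}e^{-\ell^2/(Ct_1)}\le e^{-\Lambda^3/C}.
\]
The total weight outside the smaller box obeys the same bound. So
$X'(y)=X(y)+o(\delta)$ w.o.p., and (\ref{tail}) holds for $X'$ too. On either
sublattice we can center $e^{(2-o(1))\Lambda}$ disjoint boxes, and their values
of $X'$ are independent. By (\ref{tail}), one of them exceeds
$(1-\tau/3)\delta$ with probability tending to one.
\end{proof}

It remains to follow the struggle to its end. The spreading argument below is a
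block iteration of the kind used by Durrett and Neuhauser~\cite{dn}.

\begin{proof}[Proof of the theorem]
Choose $\eta$ small enough for Lemma~\ref{linear}, with
$C_1\eta\le|1-\theta|/3$. Put $c=|1-\theta|\eta/2$, and note that
$\rho^{t_1}\delta\to\eta$. By Lemmas~\ref{linear} and~\ref{max}, the following
holds with probability tending to one. If $\theta>1$, then $u_{t_1}\le b_c-c$
everywhere. If $\theta<1$, then for any fixed $R$, each sublattice has a ball of
radius $R/\sqrt k$ on which $u_{t_1}\ge b_c+c$.

Insert Lemma~\ref{local}(a) into (\ref{smooth}) with $j=M$, and shift the
summation index by $M$, at a cost $O(kM)$. W.o.p., for $t\ge0$ and $i=O(1/k)$,
\[
u_{t+i}=P^iu_t+k\sum_{s=0}^{i-1}P^{i-s}f(u_{t+s})+O(x^{0.3}).
\]
By Gronwall's inequality, $u_{t+i}$ is then within $O(x^{0.3})$ of the solution
of
\begin{equation}\label{scheme}
U_{i+1}=P\big(U_i+kf(U_i)\big),\qquad U_0=u_t .
\end{equation}
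This scheme preserves order and does not mix the sublattices.

Let $\theta>1$. Since $f<0$ on $(0,b_c)$, comparison with constant solutions of
(\ref{scheme}) shows that $u\le1/64$ after $O(1/k)$ further steps. Restarting
the comparison every $\lceil1/k\rceil$ steps keeps $u\le1/32$ until time $T$.

Let $\theta<1$, and extend $u$ periodically to the plane. Rescale time by $k$
and space by $\sqrt k$. For smooth, compactly supported data, (\ref{scheme})
converges uniformly on bounded time intervals to
\[
\partial_sU=\tfrac14\Delta U+f(U),
\]
because its error per step is $O(k^2)$ and it is $(1+Ck)$-Lipschitz. For a
bistable $f$ with $\int_0^1f>0$, Aronson and Weinberger~\cite{aw} proved that
data close enough to $1$ on a large enough ball give a solution tending to $1$
locally uniformly. Data equal to $b_c+c$ on a much larger ball reach such a
state by following $\dot U=f(U)$.

So there are $R$, $s_0$ and a smooth $\varphi\in[0,b_c+c]$, supported in a ball
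of radius $R$, whose solution at time $s_0$ exceeds $0.99$ on the concentric
ball of radius $R+2$. Suppose that $u\ge b_c+c$ on one sublattice in a ball of
radius $R'/\sqrt k$, with $R'\ge R$. Compare with translates of $\varphi$, over
an even number of steps close to $s_0/k$. Afterwards $u\ge63/64$ on that
sublattice in the ball of radius $(R'+1)/\sqrt k$. After $L$ such rounds, both
sublattices are covered. Since $f>0$ on $(b_c,1)$, constant solutions then keep
$u\ge31/32$ until time $T$.

In both cases, with probability tending to one, the smoothed density of the
predicted loser is at most $1/32$ throughout $[T/2,T]$. We show that this forces
its extinction. Let $4n_t$ be the number of losers, and $I_t\le2n_t$ the number
of sites holding at least two. Neither species can win a fight with fewer than
two members, so
\[
\E[n_{t+1}\mid\F_t]\le(1-k)n_t+kI_t .
\]

Condition on $\F_{t-M}$, and suppose that the losers' smoothed density $\bar u$
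at that time is at most $1/32$. Without fights, negative association bounds the
chance of two losers at $y$ at time $t$ by $\frac12(4\bar u(y))^2$. The sum over
$y$ is at most $n_{t-M}/4$. Any other site counted by $I_t$ holds an individual
converted to the losing species during these $M$ steps. The expected number of
conversions is at most $4kM(1+k)^Mn_{t-M}$. Therefore
$\E[I_t\mid\F_{t-M}]\le n_{t-M}/2$.

Let $e_t$ be the expectation of $n_t$ on the event that the bound $1/32$ holds
throughout $[T/2,t]$. Then $e_t\le L^2$, and
\[
e_{t+1}\le(1-k)e_t+\tfrac k2\,e_{t-M}\qquad(t\ge T/2+M).
\]
Since $kM\to0$, induction gives $e_t\le2L^2(1-k/4)^{t-T/2}$. Hence $e_T\to0$.
With probability tending to one, no loser is left at time $T$.
\end{proof}

The theorem changes the picture of the phase diagram near $k=0$. For $\beta=1$
and $L\sim k^{-\nu}$ with $\nu>1/2$, it gives
\[
b_c-b_{death}\sim\sqrt{\frac{3q}\pi\Big(\nu-\frac12\Big)k},
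\qquad\frac{3q}\pi\approx0.170 .
\]
The curve leaves the mean-field point like $\sqrt k$, with a coefficient that
depends on the size. The fit (\ref{fit}) leaves it linearly and contains no
size.

Aggressiveness and size act through the single variable $x$. Multiplying $k$ by
a constant has the same leading effect as raising $L\sqrt k$ to that power. Also,
the theorem holds along every admissible sequence, so its error terms are
uniformly small once $x$ and $k$ are small. If $x$ is held at a small positive
value while $k\to0$, then $b_{death}$ stays a positive distance below $b_c$.
Rare fights alone do not guarantee mean-field behavior.

Equation (\ref{variance}) also shows where the decisive fluctuation comes from.
The initial arrangement supplies a fraction $2\lambda/3$ of its variance. This
is about $0.43$ for $\beta=1$, and less for weaker biases. The rest is produced
by the randomness of the early fights, while the shuffles contribute nothing at
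leading order. In this regime, the initial clusters emphasized
in~\cite{cdg,gcd} are only part of the explanation.

The result is asymptotic, and we make no claim about its accuracy at the sizes
that have been simulated. It does not cover fixed $k$, large values of
$k\log L$, or the density-dependent bias of~\cite{gcmd}. The proof also uses
uniform shuffles, and does not cover the implementation by random rotations
shown in~\cite{gcd}.

In conclusion, when fights are rare, the density that a fitter minority needs is
given to first order beyond mean field by an explicit formula. The minority may
fall short of the mean-field threshold by as much as the largest fluctuation
that the territory can offer, and by no more.

\end{document}
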